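# Strategy-proof Market Segmentation in Large Markets: A Sharp Threshold for Consumer Gains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can consumers who choose their own market segments obtain more than a ban on price discrimination would give them? We study $N$ consumers whose valuations are drawn from a smooth distribution, with no limit on the number of segments. When switching is free, the answer is no: every pure equilibrium converges to the uniform monopoly outcome. This reverses the conclusion known for finitely many valuations. A vanishing switching cost can restore the gains, and its critical order is $N^{-2/3}$. Below this order, mobility is equivalent to a ban. Above it, equilibria with strictly higher consumer surplus exist. If revenue is also concave, their outcomes fill the whole range from uniform monopoly to the buyer-optimal segmentation, while profit converges to the uniform monopoly level.

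## 1 Introduction

A regulator who worries about personalized pricing can prohibit it, or can let consumers move among the groups to which a seller quotes different prices. The second policy is attractive because segmentation can create surplus: Bergemann, Brooks, and Morris (2015) show that a well-chosen segmentation hands consumers the entire deadweight loss of monopoly. Their segmentation, however, is chosen by a designer. *Can self-interested consumers sustain it on their own, and so do better than under a ban?*

Kuang, Li, Liu, and Yu (2026), henceforth KLLY, give a positive answer when valuations take finitely many values. A discount survives if the producer is indifferent between the discount and a higher price, because an outsider who tries to take it raises the price by arriving. KLLY work with a continuum of consumers and justify their solution concept by a game with finitely many. They leave continuous valuations open, and observe that the deterrent might then disappear.

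We resolve this question in the finite game. Each of $N$ consumers, with valuations drawn independently from a smooth distribution, joins a segment. A monopolist then prices every segment optimally. A segmentation is strategy-proof if nobody can gain more than a switching cost $c_N$ by moving alone.

Our main result has three parts. First, mobility always protects consumers when $c_N\to0$: profit converges to the uniform monopoly profit, and the highest price converges to the uniform monopoly price. Second, if $c_N\le N^{-2/3-\gamma}$ for some $\gamma>0$, and in particular if switching is free, mobility does nothing more. In every equilibrium, almost every consumer faces almost exactly the uniform monopoly price. Third, if $c_N\ge N^{-2/3}(\log N)^5$, substantial discounts can be sustained, and with concave revenue so can the buyer-optimal outcome. Consumers can therefore beat a ban only if switching is not too easy.

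The negative result comes from a conflict between two requirements. A smooth revenue curve can support discounts only if there are many distinct prices. But each discount segment needs its own member, with a finely tuned valuation, near every higher price. A finite population does not contain enough such members. For the positive result, we give a procedure that finds these members as soon as the switching cost leaves room for them.

We also revisit finitely many valuations. A three-type example shows that the convergence result which KLLY offer as a foundation for their solution concept is false as stated.

This paper relates to two literatures. The first asks how consumers' own choices shape segmentation. Our game, our indifference condition, and our argument about the highest price adapt those of KLLY. The equal-revenue markets that our construction approximates are due to Bergemann, Brooks, and Morris (2015). Haghpanah and Siegel (2022) show that a buyer-optimal segmentation is stable in a cooperative sense. Ali, Lewis, and Vasserman (2023) and Ali, Kleiner, and Zhang (2024) obtain consumer gains from hard evidence, and Hidir and Vellodi (2021) obtain them from product matching. None of these papers determines the equilibria of a finite population with continuous valuations.

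The second literature asks when small players are negligible. Finite and continuum models can disagree when individuals are pivotal (Bagnoli, Salant, and Swierzbinski, 1989), and noisy observation removes the disagreement (Levine and Pesendorfer, 1995; Fudenberg, Levine, and Pesendorfer, 1998). Our negative result needs no noise in observation or in play. It holds although everyone knows every valuation and a single consumer can move prices. Formally, we study the Nash stable partitions of a hedonic game (Bogomolnaia and Jackson, 2002). The balance between curvature and sampling error in our proof is familiar from cube-root asymptotics (Kim and Pollard, 1990).

Section 2 sets out the game. Section 3 states and proves the theorem. Section 4 turns to finitely many valuations and to interpretation, and Section 5 concludes. Three technical lemmas are proved in the Appendix.

## 2 Model

A monopolist with zero marginal cost faces $N$ consumers with unit demand. Their valuations are the first $N$ terms of an i.i.d. sequence with distribution $F$ on $[0,1]$. Realized valuations are commonly known, and they are almost surely distinct. Write $R(p)=p(1-F(p))$.

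**Assumption 1.** $F$ has a bounded density $f$, and $R$ has a unique maximizer $v^*$. Near $v^*$ the density is continuously differentiable, and $R''(v^*)<0$.

We say that *revenue is concave* if, in addition, $f$ is continuously differentiable and $R''<0$ on $(\underline v,v^*]$, where $\underline v$ is the lowest point of the support.

**Timeline.**

1. Every consumer joins a segment. At least $N$ segments are available.
2. The producer sees the valuations in each segment and posts one price there.
3. Consumers whose valuation is at least their price buy.

**Producer's Strategies.** Let $D_i(q)$ be the number of members of segment $i$ with valuation at least $q$. On and off the path, the producer charges a price $p_i$ that maximizes $qD_i(q)$, with any tie-breaking rule. The segment's revenue is $\Pi_i=p_iD_i(p_i)$. An optimal price is always the valuation of a member. For the whole population we write $D(q)$ and $R_N(q)=qD(q)$.

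**Payoffs.** A consumer with valuation $v$ in segment $i$ obtains $\max\{v-p_i,0\}$. An *outcome* is the pair $(\pi,u)$ of producer and consumer surplus per capita. Let
$$\pi^*=R(v^*),\qquad u^*=\int_{v^*}^1(v-v^*)\,dF,\qquad \overline w=\int_0^1v\,dF .$$
The uniform monopoly outcome is $A=(\pi^*,u^*)$, and the buyer-optimal outcome is $C=(\pi^*,\overline w-\pi^*)$. We write $AC$ for the line segment between them.

**Solution Concept.** As in KLLY, strategies are pure and a deviator anticipates her effect on the price.

**Definition 1.** A segmentation is **strategy-proof at cost $c\ge0$** if no consumer can raise her payoff by more than $c$ by moving alone to another segment, which is then repriced. The set of resulting outcomes is $\mathbf{SP}_N(c)$.

At $c=0$ these are the pure subgame perfect outcomes. The set $\mathbf{SP}_N(c)$ grows with $c$. It is never empty, because a consumer who is alone pays her valuation, so the unsegmented market is strategy-proof.

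## 3 The Main Result and the Proof

Convergence of sets is in Hausdorff distance.

**Theorem 1.** *Let Assumption 1 hold and let $c_N\to0$. The following hold almost surely.*

**(i)** *Uniformly over strategy-proof segmentations, profit converges to $\pi^*$ and the highest price converges to $v^*$. Every limit point of $\mathbf{SP}_N(c_N)$ lies on $AC$.*

**(ii)** *If $c_N\le N^{-2/3-\gamma}$ for some $\gamma>0$, then $\mathbf{SP}_N(c_N)\to\{A\}$. For each $\varepsilon>0$, the share of consumers whose price differs from $v^*$ by more than $\varepsilon$ tends to zero, uniformly over strategy-proof segmentations.*

**(iii)** *Suppose $c_N\ge N^{-2/3}(\log N)^5$. Let $0<p<v^*$ be such that $f$ is continuously differentiable and $R''<0$ on a neighborhood of $[p,v^*]$. Then*
$$\Big(\pi^*,\ \int_p^1v\,dF-\pi^*\Big)$$
*is a limit of outcomes in $\mathbf{SP}_N(c_N)$. If revenue is concave, $\mathbf{SP}_N(c_N)\to AC$.*

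Every $p$ slightly below $v^*$ qualifies in part (iii). The exponent $2/3$ is therefore sharp for every distribution satisfying Assumption 1.

The uniform distribution illustrates the result. Here $A=(\frac14,\frac18)$ and $C=(\frac14,\frac14)$. With free switching, consumer surplus tends to $\frac18$ in every equilibrium. With $c_N=N^{-1/2}$, every level between $\frac18$ and $\frac14$ is attainable in the limit.

The following heuristic explains the exponent. Suppose that $m$ discount prices are spaced $1/m$ apart. Deterrence makes each segment's revenue nearly equal at all higher prices in use, and no larger in between. Aggregate revenue, however, bulges above its chord by about $N/m^2$ between adjacent prices. Sampling error of order $\sqrt{N/m}$ can hide the bulge only if $m\gtrsim N^{1/3}$. Each of these $m$ segments then needs its own member within $c$ of a given higher price, and only about $Nc$ consumers are that close. This suggests $c\gtrsim N^{-2/3}$.

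Throughout the proof, $\Lambda=\log N$. Estimates hold almost surely for large $N$, uniformly over strategy-proof segmentations.

**Lemma 1.** *(a) Every interval $W\subseteq[0,1]$ contains $N\int_Wf+O(\sqrt{N|W|\Lambda}+\Lambda)$ valuations.*

*(b) There are $\kappa>0$ and $\eta\in(0,v^*/4)$ such that, for all $x\in[v^*-\eta,v^*]$ and $q\in[0,1]$,*
$$R_N(q)\le R_N(x)+NR'(x)(q-x)-\kappa N(q-x)^2+O(N^{1/3}\Lambda).$$

*Proof.* See Appendix A. ∎

For $z<x<z'$, let $\Gamma h(z,x,z')$ be the height of $h(x)$ above the chord of $h$ from $z$ to $z'$. Averaging part (b) over $q=z$ and $q=z'$ gives, for $x\in[v^*-\eta,v^*]$,
$$\Gamma R_N(z,x,z')\ \ge\ \kappa N(x-z)(z'-x)-O(N^{1/3}\Lambda).\tag{1}$$

### Proof for Necessity

This subsection proves parts (i) and (ii). Fix a segmentation that is strategy-proof at cost $c=c_N$ and has $m$ nonempty segments. Let $Z$ be the set of valuations of consumers who obtain zero surplus. It contains every price. Define
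$$g_i(q)=q\,(D_i(q)+1),\qquad G_i(x)=\max_{q\le x}g_i(q).$$
Thus $g_i(q)$ is the revenue at price $q$ after one more buyer joins segment $i$. The function $G_i$ is nondecreasing, and
$$\Pi_i+p_i\le G_i(x)\le\Pi_i+1\qquad\text{for }p_i\le x\le1.\tag{2}$$

**Lemma 2 (Indifference condition).** *If $z\in Z$ and $p_i\le z$, then $g_i(\rho)=G_i(z)$ for some $\rho\in[z-c,z]$. Consequently,*
$$0\le G_i(z)-g_i(z)\le\#\{\text{members of }i\text{ with valuation in }[z-c,z)\}.\tag{3}$$

*Proof.* If $p_i=z$, take $\rho=z$. Otherwise the consumer with valuation $z$ is not in segment $i$. If she joins it, prices above $z$ earn at most $\Pi_i<g_i(p_i)$. The new price $\rho$ therefore maximizes $g_i$ on $[0,z]$. She gains $z-\rho$, so $\rho\ge z-c$. Finally, $g_i(\rho)\le z(D_i(z-c)+1)$ gives (3). ∎

Although many segments are available, few can be used.

**Lemma 3.** *If $c\to0$, then $m=o(N)$. If $c\le N^{-2/3-\gamma}$, then $m=O(N^{2/3})$.*

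*Proof.* Fix an integer $n\ge2$. At most $N/n$ segments have more than $n$ buyers, and $O(N/n+\Lambda)$ have a price below $1/n$.

Let $i$ be one of the remaining segments, with $n_i\le n$ buyers, and suppose $p_j>p_i+c$. Lemma 2 at $z=p_j$ gives a point $\rho>p_i$, so $D_i(\rho)+1\le n_i$. Hence $p_jn_i\ge g_i(\rho)\ge p_i(n_i+1)$, and $p_j\ge p_i(1+1/n)$. The prices of the remaining segments are thus covered by $O(n\log n)$ intervals of length $c$. Each price is the valuation of a different consumer, so
$$m=O\big(N/n+n\log n\,(Nc+\Lambda)\big).$$
Take $n=\lceil\min\{c^{-1/2},N^{1/3}\}\rceil$. ∎

**Proof of part (i).** Let $P$ be the highest price. Lemma 2 gives $\Pi_i\le G_i(P)\le P(D_i(P-c)+1)$ for every $i$. Therefore
$$N\pi^*+o(N)=R_N(v^*)\le\sum_i\Pi_i\le P\,D(P-c)+m=NR(P)+o(N).$$
It follows that $\pi\to\pi^*$ and $R(P)\to\pi^*$, so $P\to v^*$. Nobody faces a price above $P$, which gives $u\ge u^*-o(1)$. Feasibility gives $u\le\overline w-\pi^*+o(1)$. ∎

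We turn to part (ii). Since $\mathbf{SP}_N(c)$ grows with $c$, we may assume $c=N^{-2/3-\gamma}$ with $\gamma<1/10$. Put
$$K=Nc=N^{1/3-\gamma},\qquad L=\lceil N^{1/3-\gamma/2}\rceil,\qquad H=N^{2/3+3\gamma/4}.$$
Any interval of length $c$ contains $O(K)$ valuations.

The first step shows that a single discount forces many consumers above it to have zero surplus.

**Lemma 4.** *Fix a compact interval $J\subset[v^*-\eta,v^*)$ and cut it into $4L$ equal pieces. If some price is at most $\min J$, then all but $o(L)$ pieces meet $Z$.*

*Proof.* By part (i), $Z$ has points on both sides of $J$. Let $z<z'$ be consecutive points of $Z$. Summing over segments with $p_i\le z$, define
$$h=\sum_ig_i,\qquad \Delta=\sum_i\big(G_i(z')-G_i(z)\big).$$
Every consumer with valuation in $(z,z')$ has positive surplus, so she belongs to one of these segments. Hence $h-R_N$ is within $1$ of a linear function on $[z,z']$. For $x\in(z,z')$, (3) yields
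$$h(x)\le\sum_iG_i(z')\le\min\{h(z),h(z')\}+\Delta+O(K).$$
Thus $\Gamma R_N(z,x,z')\le\Delta+O(K)$.

Suppose $(z,z')$ contains $t\ge1$ pieces, and let $x$ be the midpoint of their union. By (1),
$$\kappa N\Big(\frac{t|J|}{8L}\Big)^2\le\Delta+O(N^{1/3}\Lambda).$$
Since $N/L^2$ has order $N^{1/3+\gamma}$, this gives $t=O(\Delta L^2/N)$. By (2), the values of $\Delta$ over all gaps sum to at most $m$. By Lemma 3, the number of pieces missing $Z$ is $O(mL^2/N)=o(L)$. ∎

The second step shows that a segment needs a special member, which we call a *guard*, near each of these consumers.

**Lemma 5.** *Suppose $\Pi_i\ge2$, $z\in Z$, $p_i\le z$, and $z+2/\Pi_i\le z'\le1$. Then segment $i$ has a member with valuation $a$ such that*
$$z-c\le a\le z+\frac{G_i(z')-G_i(z)}{\Pi_i},$$
*and some integer multiple of $a$ lies in $[G_i(z),G_i(z')]$.*

*Proof.* Take $\rho$ from Lemma 2 and put $d=D_i(\rho)$. Since $\rho(d+1)\ge\Pi_i$, we have $d+1\ge\Pi_i$ and $d\ge\Pi_i/2$. Let $a$ be the lowest valuation in the segment that is at least $\rho$. Then $ad\le\Pi_i\le\rho(d+1)$, so $a\le\rho+1/d\le z'$. Therefore
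$$G_i(z)=g_i(\rho)\le g_i(a)=(d+1)a\le G_i(z').$$
The bound on $a$ follows from $g_i(a)-g_i(\rho)=(d+1)(a-\rho)$. ∎

By (2), a guard always satisfies $a\le z+1/\Pi_i$. The next lemma says that a random population has few of the arithmetic coincidences that guards require. Let $r=\lceil25/\gamma\rceil$.

**Lemma 6.** *Let $\delta,\varepsilon\in[1/N,1]$ be deterministic sequences with $N\delta\varepsilon\le N^{-\gamma/5}$. Almost surely, for large $N$, the following objects do not exist together:*

- *intervals $W_1,\dots,W_r$ of length $\delta$, with left endpoints in $[v^*/2,1]$;*
- *intervals $Y_1,\dots,Y_r$ of length $\varepsilon$, with left endpoints in $[1/\delta,2N]$;*
- *$r^2$ different consumers with valuations $a_{it}\in W_t$, where each $a_{it}$ has an integer multiple in $Y_i$.*

*The intervals are allowed to coincide.*

*Proof.* See Appendix B. ∎

Fix $v^*-\eta<x_0<x_1<x_2<v^*$. Call a segment *large* if $\Pi_i\ge H$.

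**Lemma 7.** *(a) Among segments priced at most $x_1$, fewer than $r$ are large, and the others earn $o(N)$ in total.*

*(b) If a large segment is priced at most $x_0$, then $Z\cap[x_0,x_1]$ has $o(N)$ points.*

*Proof.* (a) We may assume that some price is at most $x_1$. Lemma 4 then provides points $z_1<\dots<z_L$ of $Z\cap[x_1,x_2]$ whose gaps are at least a constant times $1/L$. For a segment priced at most $x_1$, put $d_{it}=G_i(z_{t+1})-G_i(z_t)$. By (2), $\sum_td_{it}\le1$. If $\Pi_i\ge N^{1/3-\gamma/4}$, Lemma 5 applies to each pair $(z_t,z_{t+1})$ and gives a guard $a_{it}$. We distinguish three sizes.

Segments with $\Pi_i<N^{1/3-\gamma/4}$ earn $O(N^{1-\gamma/4})$ in total, by Lemma 3.

Next consider the segments with $\Pi_i\in[d,2d)$, where $N^{1/3-\gamma/4}\le d\le H$. Each has $d_{it}\le3/L$ for at least half of the indices $t$. So for some $t$, at least half of these segments have a guard in $[z_t-c,\ z_t+3/(Ld)]$. Their guards are different consumers. Hence there are $O(K+N/(Ld))$ such segments, and they earn $O(Kd+N/L)$. Summing over dyadic $d$ gives $O(KH+N\Lambda/L)=o(N)$.

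Finally, suppose there are $r$ large segments. Split the indices $t$ into runs of $r$ consecutive ones. On some run, the sum of $d_{it}$ over the run and over these $r$ segments is at most $\varepsilon=2r^2/L$. For this run, the guards of segment $i$ all have multiples in one interval $Y_i$ of length $\varepsilon$, located above $H$. Each guard $a_{it}$ lies in $W_t=[z_t-c,\ z_t-c+\delta]$, where $\delta=3/H$. These intervals are disjoint, so the $r^2$ guards are different consumers. Since $N\delta\varepsilon=O(N^{-\gamma/4})$, this contradicts Lemma 6.

(b) Let $i$ be the large segment and let $L'=\lceil N^{2/3}\rceil$. Suppose $Z\cap[x_0,x_1]$ contains $L'$ points more than $3/H$ apart. Split the gaps between them into runs of $r^2$. On some run, the length of the run plus the increase of $G_i$ is at most $4r^2/L'$. Lemma 5 then gives $r^2$ different guards in one interval of length $\delta$, with multiples in one interval of length $\varepsilon$, where $\delta=\varepsilon=5r^2N^{-2/3}$. This again contradicts Lemma 6.

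Hence $Z\cap[x_0,x_1]$ is covered by $L'$ intervals of length $3/H$. These contain $O(L'N/H)=o(N)$ valuations. ∎

**Proof of part (ii).** We claim that the segments priced at most $x_0$ earn $o(N)$ in total. Suppose instead that, along a subsequence, they earn at least a constant times $N$. By Lemma 7(a), one of them is large. By Lemma 7(b), $Z\cap[x_0,x_1]$ has $o(N)$ points.

Cut $[x_0,x_1]$ into $r$ equal intervals. The interior of one of them contains no price of a large segment. By Lemma 4, it contains points $z<x<z'$ of $Z$ with $x-z$ and $z'-x$ bounded away from zero. Let $h=\sum_i g_i$, summed over the large segments with $p_i\le z$.

Consider a consumer outside these segments whose valuation lies in $[z,z']$. Either she has zero surplus, or she buys in a segment that is priced at most $x_1$ and is not large. There are $o(N)$ consumers of each kind, the second because $D_i(x_0)\le\Pi_i/x_0$. So $h-R_N$ is within $o(N)$ of a linear function on $[z,z']$.

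By (2) and (3), $h$ equals $\sum_i\Pi_i+O(K)$ at each of $z$, $x$, and $z'$. Therefore $\Gamma R_N(z,x,z')=o(N)$. This contradicts (1) and proves the claim.

For any fixed $y>0$, the claim and the bound $D_i(y)\le\Pi_i/y$ show that segments priced at most $x_0$ contain $o(N)$ consumers with valuation at least $y$. Only $O(Ny)$ consumers have valuation below $y$. Thus all but $o(N)$ consumers face a price above $x_0$. Since $x_0<v^*$ can be arbitrarily close to $v^*$, and the highest price tends to $v^*$, part (ii) follows. ∎

### Proof for Sufficiency

Fix $p$ as in part (iii). We build $m=\lfloor N^{1/3}\rfloor$ segments, each earning slightly more than
$$\Pi=\big\lceil R_N(v^*)/m+\Lambda^3\big\rceil .$$
Consumers are placed one at a time, in decreasing order of valuation. If a consumer with valuation $v$ becomes the $n$th member of a segment, the price $v$ earns $nv$ there. Ordinary members will have $nv\le\Pi$. Guards will exceed $\Pi$ slightly. One *leader* per segment will exceed it by more, and so will set the price.

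**Cells and blocks.** Cell $k$ is $T_k=(\Pi/(k+1),\Pi/k]$. By Lemma 1(b) at $x=v^*$, we have $R_N\le m(\Pi-2)$ everywhere. Hence
$$D(v)<m(k-1)\qquad\text{for }v\in T_k.\tag{4}$$
Starting with the cell that contains $v^*$ and moving down, group the cells into *blocks* of $\ell=\lceil m\Lambda\rceil$ cells. Let blocks $1,\dots,B$ be those lying entirely above $p$, and let $X_b$ be the number of consumers in block $b$.

The first $3\tau$ cells of a block, where $\tau=2\lceil\Lambda^4\rceil$, form its *window*. A window consists of three *phases* of $\tau$ cells each. Since $\Pi$ has order $N^{2/3}$, every window is shorter than $c_N$. Different windows are at least a constant times $\Lambda/m$ apart.

**Classes.** Fix small constants $\theta,\delta>0$, chosen in Appendix C. Put $\epsilon=\theta/(2m)$ and $s=\lfloor\delta m\rfloor$. A consumer with $v\in T_k$ has *class* $j\in\{1,\dots,2m\}$ if
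$$(j-1)\epsilon<(k+1)v-\Pi\le j\epsilon .$$
The remaining consumers have no class. Segment $i$ will draw its guards from class $2i-1$ and its leader from class $2i$.

**Schedule.** Initially all $j_0=m$ segments are *open*. While cell $k$ is being processed, let
$$V=\sum_{i\text{ open}}(k-n_i),$$
where $n_i$ is the current size of segment $i$. This measures spare capacity. Let $V_b$ be its value at the start of block $b$, and set
$$j_b=\big\lceil(X_b+V_1-V_b)/\ell\big\rceil .$$
In the window of block $b$, the following segments wait for one special member each, and the following segments serve as the *reserve*.

| Phase | Waiting segments | Waiting for | Reserve |
|---|---|---|---|
| 1 | $j_b+1,\dots,j_{b-1}$ | a leader, after which they close | $1,\dots,s$ |
| 2 | $s+1,\dots,j_b$ | a guard | $1,\dots,s$ |
| 3 | $1,\dots,s$ | a guard | $s+1,\dots,2s$ |

In the last block $B$, phases 2 and 3 supply leaders in place of guards, and the recipients stay open. Outside the windows there is no reserve.

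**Placement.** Until the end of window $B$, a consumer in $T_k$ is placed by the first of these rules that applies.

- **(R1)** If a segment is waiting for her class and has exactly $k$ members, she joins it, and it stops waiting.
- **(R2)** She joins an open segment with fewer than $k$ members, outside the reserve if possible.

After window $B$, we use a third rule, which is feasible by (4).

- **(R3)** She joins any segment with fewer than $k-1$ members.

**Lemma 8.** *Almost surely, for large $N$, we have $j_0>j_1>\dots>j_B\ge2s$, rule (R2) is always feasible, and every waiting segment receives its member during the designated phase.*

*Proof.* See Appendix C. ∎

Each segment thus has exactly one leader. In segment $i$, the leader's valuation earns revenue in $(\Pi+(2i-1)\epsilon,\ \Pi+2i\epsilon]$. A guard's valuation earns revenue in $(\Pi+(2i-2)\epsilon,\ \Pi+(2i-1)\epsilon]$. Every other member's valuation earns at most $\Pi$. So the leader's valuation is the unique optimal price. Everyone above window $B$ buys, and nobody below it does.

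**Lemma 9.** *The constructed segmentation is strategy-proof at cost $c_N$.*

*Proof.* Moving to an empty segment yields zero. Suppose a consumer with valuation $v$ in segment $j$ gains more than $c_N$ by joining segment $i$. The new price $\rho$ satisfies $\rho<\min\{v,p_j\}-c_N$. It is therefore the valuation of a member of $i$, it maximizes $g_i$ on $[0,v]$, and $g_i(\rho)\ge\Pi_i>\Pi$.

A member placed by (R3) has $g_i(\rho)\le\Pi$. So $\rho$ lies in or above window $B$. Since windows are shorter than $c_N$, both $v$ and $p_j$ lie above window $B$. It follows that $p_j\le v$, that $p_j$ lies in phase 1 of some block $b<B$, and that $\rho$ lies below window $b$.

Segment $i$ was still open when $\rho$ was placed. It therefore received a guard $a$ in window $b$, with $\rho<a<p_j\le v$ and
$$g_i(a)>\Pi+(2i-2)\epsilon+a .$$
If $\rho$ was placed by (R2), then $g_i(\rho)\le\Pi+\rho<g_i(a)$. If it was placed by (R1), it lies in a later window, so $a-\rho>2\epsilon$. Then $g_i(\rho)\le\Pi+2i\epsilon+\rho<g_i(a)$. In both cases $\rho$ fails to maximize $g_i$ on $[0,v]$, a contradiction. ∎

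Profit per capita is $m(\Pi+O(1))/N\to\pi^*$. Window $B$ converges to $p$, so total surplus converges to $\int_p^1v\,dF$. This proves the first statement of part (iii).

If revenue is concave, let $p$ range over a countable dense subset of $(\underline v,v^*)$. The resulting outcomes are dense in $AC$. Together with part (i), this gives $\mathbf{SP}_N(c_N)\to AC$ and completes the proof of Theorem 1. ∎

## 4 Discussions

### 4.1 Finitely Many Valuations

Theorem 2(ii) of KLLY asserts that, with finitely many valuations and free switching, every point of $AC$ is a limit of finite-population equilibria. Their argument treats exact attainment as a matter of rounding. The next example shows that the rounding can be impossible. Its arithmetic is that of Beatty's (1926) complementary sequences.

**Proposition 1.** *Let $\varphi=(1+\sqrt5)/2$. Suppose the valuations are $1,\varphi,\varphi^2$, with population shares converging to $\frac1{20},\frac15,\frac34$. For large $N$, no consumer with valuation $1$ buys in any segmentation that is strategy-proof at cost zero. Hence the buyer-optimal outcome is not a limit of equilibrium outcomes.*

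*Proof.* In a segment priced at $1$, at least a share $1-1/\varphi=1/\varphi^2$ of the members have valuation $1$. Such segments therefore hold at most $0.14N$ consumers in total. In a segment priced at $\varphi$, there are at most $\varphi$ consumers of valuation $\varphi^2$ per consumer of valuation $\varphi$. Such segments hold at most $0.33N$ consumers of valuation $\varphi^2$. So some consumer of each of the two higher valuations has zero surplus.

Suppose segment $i$ is priced at $1$ and has $n$ members. For $z\in\{\varphi,\varphi^2\}$, optimality of the price and deterrence of entry require
$$D_i(z)\le n/z\qquad\text{and}\qquad D_i(z)+1\ge(n+1)/z .$$
All four inequalities are strict, because $z$ is irrational. Adding over $z$ and using $1/\varphi+1/\varphi^2=1$ gives
$$n-1<D_i(\varphi)+D_i(\varphi^2)<n,$$
which no integer satisfies. ∎

This example does not affect KLLY's theorem for a continuum of consumers.

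Atoms can also undo protection when the number of segments is unrestricted. If the valuations are $1$ and $3$, placing every consumer alone is strategy-proof, since a high type who joins a low type raises the price to $3$. The producer then extracts all surplus. Lemma 3 shows that a bounded density rules out such fragmentation.

### 4.2 The Role of Deviation Costs

Any distribution with finite support can be approximated by distributions satisfying Assumption 1. By part (ii), the gains from free mobility found with finitely many valuations therefore vanish under an arbitrarily small smoothing of the distribution.

The gains are recovered by a friction that becomes negligible as the market grows. With concave revenue, $c_N=0$ gives the limit $\{A\}$ and $c_N=N^{-1/2}$ gives the limit $AC$. A model that sends the population to infinity and sets the cost to zero cannot distinguish these two cases.

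For policy, any vanishing cost is enough to keep prices from exceeding the uniform monopoly price in the limit. Pushing the cost below the threshold adds no further protection in the limit, and it eliminates every equilibrium that improves on a ban by a nonvanishing amount.

## 5 Concluding Remarks

With smoothly distributed valuations, free choice of segments is asymptotically equivalent to a ban on price discrimination. Consumers can do better once the switching cost exceeds order $N^{-2/3}$, and with concave revenue they can then sustain the buyer-optimal outcome without a designer's enforcement.

Some questions remain. We identify the critical exponent, but not the behavior within subpolynomial factors of $N^{-2/3}$. Above the threshold, we reach the entire line segment $AC$ only for concave revenue, and the uniform monopoly outcome remains an equilibrium. Like KLLY, we assume pure strategies and commonly known valuations.

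## Appendix

### A. Proof of Lemma 1

(a) For a fixed interval, Bernstein's inequality and the bound on $f$ give the estimate with failure probability $O(N^{-5})$. Take a union bound over the intervals whose endpoints are multiples of $1/N$, and apply the Borel–Cantelli lemma. Any other interval lies between two such intervals (the inner one possibly empty) whose lengths differ by at most $2/N$.

(b) For small $\kappa$ and $\eta$,
$$R(q)\le R(x)+R'(x)(q-x)-2\kappa(q-x)^2$$
for all $x\in[v^*-\eta,v^*]$ and $q\in[0,1]$. For $q$ in a fixed small neighborhood of $v^*$, this is Taylor's theorem. Outside that neighborhood, $R(q)$ is bounded away from $\pi^*$, while the tangent at $x$ tends uniformly to $\pi^*$ as $x\to v^*$.

Put $E=R_N-NR$ and $t=|q-x|$. Apply (a) to the interval between $q$ and $x$, and to $[x,1]$. This gives $|E(q)-E(x)|=O(\sqrt{Nt\Lambda}+\Lambda)$, which is at most $\kappa Nt^2+O(N^{1/3}\Lambda)$. ∎

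### B. Proof of Lemma 6

After doubling the lengths of the intervals, we may assume that their left endpoints are multiples of $1/N$. This leaves $O(N^{3r})$ choices for the $2r$ intervals.

Consider $W=[x,x+2\delta]$ and $Y=[y,y+2\varepsilon]$, where $x\ge v^*/3$ and $y\ge1/(2\delta)$. If $nW$ meets $Y$, then
$$\frac{y}{x+2\delta}\le n\le\frac{y+2\varepsilon}{x}.$$
There are $O(y\delta)$ such integers $n$, and each interval $Y/n$ has length $O(\varepsilon/y)$. So a given valuation lies in $W$ and has a multiple in $Y$ with probability $O(\delta\varepsilon)$.

Different consumers have independent valuations. The expected number of configurations is therefore
$$O\big(N^{3r}(N\delta\varepsilon)^{r^2}\big)=O\big(N^{3r-\gamma r^2/5}\big)=O(N^{-2}).$$
The Borel–Cantelli lemma completes the proof. ∎

### C. Proof of Lemma 8

We write $a\asymp b$ when $a/b$ is bounded above and below by positive constants.

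**Supply of consumers.** Let $\lambda(v)=v^2f(v)$. Then $\lambda'=-vR''>0$ near $[p,v^*]$, so $\lambda(p)>0$. The first-order condition gives $\lambda(v^*)=\pi^*$. Define
$$\mu_k=N\int_{T_k}f=\frac N\Pi\int_k^{k+1}\lambda(\Pi/y)\,dy .$$
Let $k_0$ index the cell containing $v^*$. Lemma 1(a) gives $N\pi^*/\Pi=m+o(1)$. Hence, over the cells in the blocks,
$$\mu_{k_0}=m+o(1),\qquad \mu_k-\mu_{k+1}\asymp1/m,\qquad \mu_k\ge5\delta m$$
for a suitable constant $\delta>0$. By Lemma 1(a), any run of at most $\ell$ consecutive cells contains $\sum\mu_k+O(\ell)$ consumers.

The consumers who have a class occupy the bottom of their cell, in a fraction at most $\theta/p$ of its length. Call the rest of the cell its *upper part*. By Lemma 1(a), we can fix $\theta\in(0,p)$ so small that every upper part contains at least $\mu_k-s/2$ consumers.

Within one cell, each class occupies a set of probability $\asymp1/N$. For a fixed integer $\Pi\asymp N^{2/3}$, a given run of $\tau/2$ cells thus misses a given class with probability $\exp(-\Omega(\Lambda^4))$. Take a union bound over $\Pi$, the runs, and the classes, and apply the Borel–Cantelli lemma. We conclude that *every run of $\tau/2$ cells in the blocks contains every class*.

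**The initial state.** Above the first block, all segments are open, and (R2) is feasible by (4). Moreover,
$$V_1=mk_0-D(v^*)+O(m)=m\Lambda^3/v^*+O(m).$$

We proceed by induction on $b$. Suppose that the earlier blocks have been completed as scheduled and that $0\le V_b-V_1\le2\ell$. Then $j_b=X_b/\ell+O(1)$, so $j_b$ is within $O(1)$ of the average of $\mu_k$ over block $b$. These averages fall by $\asymp\Lambda$ from one block to the next, and the first is below $m$ by $\asymp\Lambda$. Therefore
$$0<j_{b-1}-j_b=O(\Lambda),\qquad j_b\ge4s .$$
Throughout block $b$, the number of open segments lies between $j_b$ and $j_{b-1}$, so it equals $\mu_k+O(\Lambda)$. None of the implied constants depends on $b$.

**Feasibility of (R2).** Passing to a new cell raises $V$ by the number of open segments. Placing a consumer lowers $V$ by one. Closing a segment raises $V$ by one, because it removes a term equal to $-1$. Within block $b$, as long as (R1) and (R2) are in force, it follows that
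$$V=V_b+O(\ell\Lambda)=(1+o(1))\,m\Lambda^3/v^*>0 .$$
So some open segment always has fewer than $k$ members.

**Waiting segments are served.** Fix a phase, and let $U=\sum_i\max\{k-n_i,0\}$, summed over the open segments outside the reserve. Every term of $V$ is at least $-1$. Hence $U\le V+m=O(m\Lambda^3)$ at the start of the phase.

A new cell raises $U$ by at most $\mu_k+O(\Lambda)-s$. Each consumer in its upper part lowers $U$ by one unless $U$ is already zero, and no placement raises $U$. Measured at the end of each upper part, $U$ therefore falls by at least $s/3$ per cell until it reaches zero, and it is zero thereafter. This takes $O(\Lambda^3)$ cells, which is fewer than $\tau/2$.

Waiting segments are outside the reserve. So in each of the last $\tau/2$ cells of the phase, a segment that is still waiting has exactly $k$ members when the consumers with a class are reached. These cells contain every class, so (R1) serves each waiting segment.

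**The next block.** For $b<B$, exactly $j_b$ segments are open after phase 1. Accounting for the changes in $V$ gives
$$V_{b+1}=V_b+\ell j_b-X_b+e,\qquad 0\le e\le(\tau+1)(j_{b-1}-j_b)=O(\Lambda^5).$$
By the definition of $j_b$, we obtain $0\le V_{b+1}-V_1\le\ell+e\le2\ell$. This closes the induction. ∎
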